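\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E_q}

\begin{document}
\title[Basic Analog of Fuglede's Problem]{Basic Analog of Fuglede's Problem\\ on a $q$-Quadratic Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33D45, 42C30; Secondary 39A13, 44A60}
\keywords{Basic Fourier series, $q$-exponential function, Askey--Wilson functions, spectral measures, unique continuation, indeterminate moment problem}

\begin{abstract}
We prove that the weight of Bustoz and Suslov is, up to a constant factor, the only nonsingular measure on the real line that has an orthogonal basis of $q$-exponential functions with real frequencies. We obtain the corresponding classification for the Askey--Wilson functions, and show that singular measures with a basis of $q$-exponentials are weakly dense.
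\end{abstract}

\maketitle

\section{Introduction}

For every real $\gamma$ the exponential functions
\begin{equation}\label{1.1}
e^{i\omega x},\qquad \omega\in\gamma+\pi\Z,
\end{equation}
form an orthogonal basis in $L^2(-1,1)$. Many other sets have such a basis. The frequencies $2\pi n$ and $2\pi n+\pi/2$, for example, serve for $[0,1]\cup[2,3]$. On the whole line the series gives way to the Fourier integral.

The problem of finding all sets, or all measures, with an orthogonal basis of exponentials goes back to Fuglede \cite{Fu}. An absolutely continuous measure of this kind is a multiple of Lebesgue measure on some set \cite{DL}, and singular examples exist \cite{JP}. Fuglede conjectured that the sets in question are those which tile space by translations. This is true for convex bodies \cite{LM} and false in general \cite{Ta}, \cite{Zh}. No explicit description is available even on the line.

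Bustoz and Suslov \cite{BS} discovered a version of \eqref{1.1} for the basic exponential function $\E$ of Ismail and Zhang \cite{IZ}, $0<q<1$; see also \cite{Is}, \cite{Su2}, and \cite{Ab}. Put $x=\cos\theta$, $0<\theta<\pi$, and
\begin{equation}\label{rho}
d\rho=\frac{(e^{2i\theta},e^{-2i\theta};q)_\infty}{(q^{1/2}e^{2i\theta},q^{1/2}e^{-2i\theta};q)_\infty}\,d\theta ,
\end{equation}
\begin{equation}\label{Lam}
\Lambda_\gamma=\{\omega\in\R:\ \phi(\omega)\in\gamma+\pi\Z\},\qquad
\phi(\omega)=\sum_{k=0}^\infty\arctan(q^{k/2}\omega).
\end{equation}
In this notation their theorem says that the functions $\E(x;i\omega)$, $\omega\in\Lambda_0$, form an orthogonal basis in $L^2(\rho)$. Related orthogonality relations were found for $q$-Bessel functions by Ismail, Masson, and Suslov \cite{IMS}, and for the Askey--Wilson ${}_8\varphi_7$-functions by Suslov \cite{Su1}. Koelink and Stokman \cite{KS} constructed a unitary integral transform with the latter functions as its kernel. In these works one starts from a well-chosen weight, taken from the infinitely many solutions of a Pearson equation. This leaves the question of what other Fourier expansions exist on a $q$-quadratic grid.

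Here we take up this question. Call a measure \emph{nonsingular} if its absolutely continuous part is not zero. We assume no smoothness, no Pearson equation, and nothing about the support. We shall prove that \emph{a nonsingular measure on $\R$ has an orthogonal basis of functions $\E(x;i\omega)$ with real $\omega$ if and only if it is a constant multiple of $\rho$}, and that the possible sets of frequencies are the sets $\Lambda_\gamma$. The same theorem rules out a Fourier integral with this kernel for any nonsingular measure on $\R$.

This result comes from a general one for the difference equation of hypergeometric type. Apart from explicitly listed parameters, \emph{Suslov's weights are the only nonsingular measures on $(-1,1)$ with an orthogonal basis of Askey--Wilson functions with real eigenvalues}. The bases correspond to the N-extremal solutions of an indeterminate moment problem. In any Plancherel formula on the real line, the measure, if nonsingular, is one of these weights together with point masses on a geometric grid. The exceptional parameters really do behave differently.

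The new part of these statements is the necessity. It rests on a unique continuation property which fails for differential equations: a bounded function of the difference operator whose kernel vanishes on one measurable rectangle has its kernel supported on the lines $x'=\pm x$.

Sections 2 and 3 introduce the functions and their asymptotics. In Section 4 we estimate the moments of a spectral measure. The associated bilinear kernel is studied in Section 5, and unique continuation is proved in Section 6. We determine the measures in Section 7 and state the classification theorems in Sections 8 and 9. Section 10 gives examples for the exceptional parameters, and Section 11 treats singular measures. Two lemmas on distributions are proved in the Appendix.

\section{Basic Exponential and Askey--Wilson Functions}

We use the notation of \cite{GR} with a base $0<p<1$. For the basic exponential function we shall take $p=q^{1/2}$. If $f$ is a function of $x=(z+z^{-1})/2$, $z=e^{i\theta}$, we write $f[z]$ for $f(x)$. We put $Jf(x)=f(-x)$. The letter $C$ denotes various constants.

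Fix real parameters $t_1,\dots,t_4\in(-1,1)$ and put $t=t_1t_2t_3t_4$. Let $m$ be the probability measure on $(-1,1)$ proportional to
\begin{equation}\label{m}
\frac{(z^2,z^{-2};p)_\infty}{\prod_{j=1}^4(t_jz,t_j/z;p)_\infty}\,d\theta .
\end{equation}
Its orthonormal polynomials $P_n$ are the Askey--Wilson polynomials \cite{AW}. They satisfy
\begin{equation}\label{rec}
2xP_n=a_{n+1}P_{n+1}+b_nP_n+a_nP_{n-1},
\end{equation}
where $a_n>0$, $a_n=1+O(p^n)$, and $b_n=O(p^n)$. Also $LP_n=(p^{-n}+tp^{n-1})P_n$, where
\begin{gather*}
Lf[z]=A(z)\bigl(f[pz]-f[z]\bigr)+A(1/z)\bigl(f[z/p]-f[z]\bigr)+(1+t/p)f[z],\\
A(z)=\frac{\prod_{j=1}^4(1-t_jz)}{(1-z^2)(1-pz^2)} .
\end{gather*}
The measure $m$ is comparable with $\sin^2\theta\,d\theta$. Expanding $P_n$ in the Chebyshev polynomials $U_j$ therefore gives
\begin{equation}\label{Pbound}
|P_n[z]|\le C(n+1)^2|z|^n,\qquad |z|\ge1 .
\end{equation}

We shall work with the operators
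\[
Z=\frac{2p^{1/2}}{1-p^2}\,(xL-pLx),\qquad Z^*=\frac{2p^{1/2}}{1-p^2}\,(Lx-pxL),
\]
familiar from Zhedanov's algebra \cite{Zhe}. They act continuously on entire functions, and $\int(Zf)g\,dm=\int f\,Z^*g\,dm$ for entire $f$ and $g$. Explicitly,
\begin{align}
Zf[z]&=p^{1/2}zA(z)f[pz]+B(z)f[z]+p^{1/2}z^{-1}A(1/z)f[z/p],\label{Z}\\
Z^*f[z]&=p^{-1/2}z^{-1}A(z)f[pz]+B(z)f[z]+p^{-1/2}zA(1/z)f[z/p],\label{Zs}
\end{align}
where
\begin{equation}\label{B}
B(z)=\frac{p^{1/2}}{1+p}\,(z+z^{-1})\bigl(1+t/p-A(z)-A(1/z)\bigr).
\end{equation}
By \eqref{rec},
\begin{equation}\label{ZP}
Z^*P_n=a_{n+1}p^{-n-1/2}P_{n+1}+\beta_nP_n+t\,a_np^{n-3/2}P_{n-1}
\end{equation}
with a bounded real sequence $\beta_n$.

Define polynomials $u_n(y)$ by $u_{-1}=0$, $u_0=1$, and
\begin{equation}\label{urec}
yu_n=a_{n+1}p^{-n-1/2}u_{n+1}+\beta_nu_n+t\,a_np^{n-3/2}u_{n-1}.
\end{equation}
Then
\begin{equation}\label{Q}
u_n(y)=\frac{p^{n^2/2}}{a_1\cdots a_n}\,Q_n(y),\qquad |Q_n(y)-y^n|\le(|y|+M)^n-|y|^n
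\end{equation}
with a constant $M$. Indeed, the monic polynomials $Q_n$ obey a three-term recurrence with bounded coefficients, so their zeros lie in a fixed disc $|y|\le M$.

The function
\begin{equation}\label{u}
u(x;y)=\sum_{n=0}^\infty u_n(y)P_n(x)
\end{equation}
is entire in both variables. Comparing \eqref{ZP} with \eqref{urec}, we see that it is the only entire solution of $Zu=yu$, up to a constant factor. We call it the \emph{Askey--Wilson function}.

To explain the name, let $t_4\ne0$ and let $L'$ be the operator $L$ with the parameters $t_1,t_2,t_3,p/t_4$. By \eqref{Z}, conjugation with $(t_4z,t_4/z;p)_\infty$ turns $Z$ into $-p^{-1/2}t_4L'$ plus a real constant. Hence
\begin{equation}\label{gauge}
u(x;y)\big/(t_4z,t_4/z;p)_\infty
\end{equation}
is an eigenfunction of $L'$. Up to normalization, $u$ is Suslov's entire ${}_8\varphi_7$-function \cite{Su1}, and \eqref{u} is Stokman's expansion \cite{St}.

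The basic exponential function corresponds to
\begin{equation}\label{exp}
p=q^{1/2},\qquad (t_1,t_2,t_3,t_4)=(0,0,p^{1/2},-p^{1/2}).
\end{equation}
In this case $A(z)=1/(1-z^2)$ and $Q_n(y)=y^n$, and the $P_n$ are the normalized continuous $q$-Hermite polynomials. By \cite{IZ}, or \cite[(9.3)]{BS},
\begin{equation}\label{uE}
u(x;y)=\sum_{n=0}^\infty\frac{q^{n^2/4}}{(q;q)_n}\,y^nH_n(x|q)=(qy^2;q^2)_\infty\,\E(x;y).
\end{equation}
For $y=i\omega$ with real $\omega$, the factor in front of $\E$ is positive.

Two kinds of parameters will be exceptional. We call the parameters \emph{Chebyshev} if they are $\pm p^{1/2},\pm p$. We call them \emph{reflective} if they can be ordered so that
\begin{equation}\label{refl}
t_1+t_2=0,\qquad t_3t_4=-p .
\end{equation}
The parameters \eqref{exp} are reflective and are not Chebyshev.

\section{Some Asymptotics}

Ismail and Wilson \cite{IW} showed that the polynomials $P_n$ are governed for large $n$ by the function
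\[
c(z)=C\,\frac{(t_1/z,t_2/z,t_3/z,t_4/z;p)_\infty}{(z^{-2};p)_\infty},\qquad C>0 .
\]
Namely, $z^{-n}P_n[z]\to c(z)$ locally uniformly for $|z|>1$, and
\begin{equation}\label{Pas}
(z-z^{-1})P_n[z]=(z-z^{-1})\bigl(c(z)z^n+c(1/z)z^{-n}\bigr)+O(\delta^n)
\end{equation}
with some $\delta<1$, uniformly in an annulus around the unit circle.

We indicate why the error has this form. Put $\pi_n=a_1\cdots a_nP_n$ and $g_n(z)=z^{-n}(\pi_{n+1}[z]-z^{-1}\pi_n[z])$. Then
\begin{gather*}
(z-z^{-1})\pi_n[z]=z^ng_n(z)-z^{-n}g_n(1/z),\\
g_n-g_{n-1}=z^{-n}\bigl((1-a_n^2)\pi_{n-1}-b_n\pi_n\bigr).
\end{gather*}
By \eqref{Pbound}, the sequence $g_n$ converges geometrically on compact subsets of $|z|>p^{1/2}$.

To describe $u(x;y)$ for large $y$, put
\begin{gather*}
\widetilde u_N(x;s)=p^{N^2/2}s^{-N}u(x;p^{-N}s),\\
\psi(s)=\sum_{r\in\Z}p^{r^2/2}s^r=(p,-p^{1/2}s,-p^{1/2}/s;p)_\infty .
\end{gather*}
Substitute $n=N+r$ in \eqref{u} and use dominated convergence, which \eqref{Q} permits. After the positive constant $1/(a_1a_2\cdots)$ has been absorbed in $c$, we obtain, as $N\to\infty$,
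\begin{align}
\widetilde u_N(x;s)&=c(z)\psi(sz)z^N+c(1/z)\psi(s/z)z^{-N}+o(1),&&-1<x<1,\label{as1}\\
\widetilde u_N(x;s)&=z^N\bigl(c(z)\psi(sz)+o(1)\bigr),&&|z|>1.\label{as2}
\end{align}
Both relations hold locally uniformly in $x$ and in $s\ne0$.

\section{Parseval and Plancherel Formulas}

Series and integrals can be treated together. Let $\mu$ be a positive Borel measure on $\R$, finite on compact sets, and put
\[
F_\mu f(y)=\int f(x)\,u(x;y)\,d\mu(x).
\]
Let $\nu$ be a positive Borel measure on $\C$. We call $(\mu,\nu)$ a \emph{Parseval pair} if
\begin{equation}\label{Par}
\int|F_\mu f|^2\,d\nu=\int|f|^2\,d\mu
\end{equation}
for all bounded Borel functions $f$ with compact support. We call it a \emph{Plancherel pair} if the resulting isometry of $L^2(\mu)$ into $L^2(\nu)$ is onto. Functions $u(\cdot;y)\in L^2(\mu)$, $y\in\Lambda$, form an orthogonal basis exactly when $\mu$ and
\begin{equation}\label{disc}
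\nu=\sum_{y\in\Lambda}\|u(\cdot;y)\|_{\mu}^{-2}\,\delta_y
\end{equation}
form a Plancherel pair.

\begin{lemma}\label{L1}
Let $(\mu,\nu)$ be a Parseval pair with $\mu$ nonsingular. Let $E$ be a compact set with $\mu(E)>0$, lying either in $(-1,1)$ or in $\R\setminus[-1,1]$. Let $\varrho$ be the minimum on $E$ of $|z|\ge1$. Suppose that either

\textup{(a)} $\mu$ is absolutely continuous on $E$, or

\textup{(b)} $E$ is one point outside $[-1,1]$ and $\nu$ is carried by $i\R$.

\noindent Then
\begin{equation}\label{mom}
\int|y|^n\,d\nu\le C\varrho^{-n}p^{-n^2/4},\qquad \|u_n\|_\nu\le C\varrho^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
For each $y_0$ the entire function $u(\cdot;y_0)$ is not zero, so $F_\mu f(y_0)\ne0$ for some $f$. By \eqref{Par}, $\nu$ is finite on compact sets.

Let $s$ range over $1\le|s|\le1/p$, with $s$ imaginary in case (b). Take $f=hz^{-N}$, where $h$ is bounded and vanishes off $E$. By \eqref{as2}, or by \eqref{as1} and the Riemann--Lebesgue lemma,
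\[
\int f\,\widetilde u_N(x;s)\,d\mu\longrightarrow\int h\,c(z)\psi(sz)\,d\mu
\]
uniformly in $s$. The zeros of $\psi$ are isolated and real, so for each $s$ some $h$ makes the limit different from zero. By compactness, finitely many $h$ serve for all $s$. Adding the corresponding identities \eqref{Par}, we get for large $N$
\[
\int_{\mathcal A_N}p^{N^2}|y|^{2N}d\nu\le C\varrho^{-2N},\qquad \mathcal A_N=\{p^{-N}\le|y|\le p^{-N-1}\}.
\]
Consequently
\[
\int_{\mathcal A_N}|y|^nd\nu\le C\varrho^{-2N}p^{-n^2/4}\,p^{(N-n/2)^2-|2N-n|}.
\]
Summation over $N$ gives the first inequality in \eqref{mom}. Since $(n-r)^2\le n^2-nr$ for $0\le r\le n$, the binomial theorem now yields
\begin{equation}\label{binom}
\int\bigl((|y|+M)^n-|y|^n\bigr)d\nu\le C\varrho^{-n}p^{-n^2/4}\bigl((1+M\varrho p^{n/4})^n-1\bigr).
\end{equation}
The second inequality follows from this and \eqref{Q}.
\end{proof}

\begin{lemma}\label{L2}
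If $(\mu,\nu)$ is a Parseval pair, the absolutely continuous part of $\mu$ is carried by $[-1,1]$.
\end{lemma}

\begin{proof}
Otherwise there are two sets $E$ and $E'$ outside $[-1,1]$, both of type (a), such that $\max_{E'}|z|<\varrho=\min_E|z|$. By \eqref{Pbound} and \eqref{mom}, the norm $\|u(x;\cdot)\|_\nu$ is bounded for $x\in E'$. Then $F_\mu$ is a Hilbert--Schmidt isometry on the infinite-dimensional space $L^2(E',\mu)$, which is impossible.
\end{proof}

\section{Bilinear Kernel}

In this section and the next, $\nu$ is any complex measure on $\C$ such that
\begin{equation}\label{adm}
\int|y|^n\,d|\nu|\le Cp^{-n^2/4},\qquad n=0,1,2,\dots .
\end{equation}
We study the kernel formally given by $\int u(x;y)u(x';y)\,d\nu(y)$.

Put $K_{jk}=\int u_ju_k\,d\nu$. From \eqref{Q} and from \eqref{binom} with $\varrho=1$ we obtain
\begin{gather}
\int|u_ju_k|\,d|\nu|\le Cp^{(j-k)^2/4},\label{K1}\\
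K_{jk}=p^{(j-k)^2/4}M_{j+k}+O(\delta^{j+k})\label{K2}
\end{gather}
for some $\delta<1$. Here $M_n=(a_1a_2\cdots)^{-2}p^{n^2/4}\int y^nd\nu$ is a bounded sequence. By \eqref{K1}, the matrix $(K_{jk})$ defines, in the basis $P_n$, a bounded operator $K$ on $L^2(m)$, and
\begin{equation}\label{K3}
\int F_mf\;F_mg\;d\nu=\int(Kf)\,g\,dm .
\end{equation}
Moreover, $KP_k=\int u(x;y)u_k(y)\,d\nu$ is an entire function. Applying $Z$ under the integral sign and using \eqref{ZP}--\eqref{urec}, we find that
\begin{equation}\label{inter}
ZKf=KZ^*f\quad\text{for all polynomials } f .
\end{equation}

It is convenient to pass to the torus $\T^2$, with $z=e^{i\theta}$ and $z'=e^{i\theta'}$. Let
\[
\vartheta(z)=(z-z^{-1})(pz^2,pz^{-2};p)_\infty,\qquad \vartheta(pz)=p^{-2}z^{-4}\vartheta(z),
\]
and consider the distribution
\begin{equation}\label{k}
k=\vartheta(z)\vartheta(z')\sum_{n,n'}K_{nn'}P_n[z]P_{n'}[z']=\sum_{j,l\in\Z}k_{jl}\,z^jz'^{\,l}.
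\end{equation}
It is odd in $\theta$ and in $\theta'$, and it is the kernel of a bounded bilinear form on $L^2(\T)$. We need three properties of $k$.

First, for every $\varepsilon>0$,
\begin{equation}\label{band}
|k_{jl}|\le C_\varepsilon\,\varepsilon^{||j|-|l||}.
\end{equation}
Indeed, for $j\ge1$ the coefficient of $z^j$ in $\vartheta P_n$ can be written in both forms
\[
\int_0^\pi \Pi_1P_nU_{j-1}\sin^2\theta\,d\theta=\int \Pi_2P_nU_{j-1}\,dm,
\]
where $\Pi_1$ and $\Pi_2$ are entire functions of $x$ independent of $j$ and $n$. Use the first form for $j-1>n$ and the second for $j-1<n$. By orthogonality we may subtract from $\Pi_1$ or $\Pi_2$ any polynomial of degree less than $|j-1-n|$. The coefficient is therefore $O(\varepsilon^{|j-n|})$, and \eqref{band} follows from \eqref{K1}.

Secondly, $k$ satisfies a difference equation. The operator $\widehat Z=\vartheta Z\vartheta^{-1}$ has the form
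\[
\widehat Zf(z)=G(z)f(pz)+B(z)f(z)+G(1/z)f(z/p),\qquad G(z)=p^{5/2}z^5A(z).
\]
Its coefficients become Laurent polynomials after multiplication by $d(z)=(1-z^2)(1-pz^2)(1-z^2/p)$. The operator
\[
\mathcal L=d(z)d(z')\bigl(\widehat Z_z-\widehat Z_{z'}\bigr)
\]
annihilates $\vartheta(z)u(x;y)\,\vartheta(z')u(x';y)$ for each $y$. Integrating this relation coefficient by coefficient against $\nu$ gives
\begin{equation}\label{Lk}
\mathcal Lk=0
\end{equation}
as an identity of formal Laurent series.

Thirdly, the singular part of $k$ has finitely many terms:
\begin{equation}\label{fin}
k=f_0+\sum_{i=1}^4f_i\,W_i(\theta+\theta')+\sum_{i=5}^8f_i\,W_i(\theta-\theta'),
\end{equation}
where the $f_i$ are real-analytic on $\T^2$ and the $W_i$ are distributions on $\T$. To see this, insert \eqref{Pas} and \eqref{K2} in \eqref{k}. Up to a real-analytic function, $k$ is a combination, with analytic coefficients, of the four distributions $W(z^{\pm1},z'^{\pm1})$, where
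\[
W(z,z')=\sum_{n\ge0}M_n\sum_{j+l=n}p^{(j-l)^2/4}z^jz'^{\,l}.
\]
We may let $j$ and $l$ run over all integers, since the added terms have an analytic sum. Replacing $n$ by $n+2$ then multiplies the inner sum by $zz'$. Separating even and odd $n$ gives \eqref{fin}.

\section{Unique Continuation Property}

We say that $K$ \emph{vanishes on} $S\times S'$ if $\int(Kf)g\,dm=0$ whenever $f$ and $g$ are carried by $S$ and $S'$. Convolution with a function of small support shows that a function of $d/dx$ can vanish on many rectangles. For the difference operator the situation is quite different.

Suppose that the parameters are not Chebyshev, and that $K$ vanishes on $S\times S'$ for some sets $S,S'\subset(-1,1)$ of positive measure. By \eqref{fin} and Lemma \ref{LA} of the Appendix, $k$ vanishes on a nonempty open set.

Write $k=k_1+k_2$, where $k_1$ contains the terms of \eqref{k} with $jl<0$ and $k_2$ those with $jl>0$. Then $k_2(\theta,\theta')=-k_1(\theta,-\theta')$. By \eqref{band} and Lemma \ref{LB}, there is an entire function $\Gamma(\theta,\theta')$ that coincides with $k_1$ on a nonempty open set.

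Put $z'=\zeta z$ and $\zeta=e^{i\tau}$. In these variables $k_1$ becomes
\[
\kappa(z,\tau)=\sum_l\Bigl(\sum_{j:\,jl<0}k_{jl}\,z^{j+l}\Bigr)\zeta^l .
\]
By \eqref{band}, the inner sums are holomorphic for $z\ne0$ and locally bounded, uniformly in $l$. Thus $\kappa(z,\cdot)$ is a distribution with bounded Fourier coefficients, depending holomorphically on $z\ne0$. By analytic continuation in $\theta$, there is an interval $I$ such that
\[
\kappa(e^{i\theta},\tau)=\Gamma(\theta,\theta+\tau)\quad\text{for }\tau\in I\text{ and all complex }\theta .
\]
In particular the right side is $2\pi$-periodic in $\theta$. We denote it by $\Gamma_0(z,\tau)$.

Now we use the difference equation. By \eqref{Lk}, $\mathcal Lk_1=-\mathcal Lk_2$. The coefficients of this series are therefore supported within a bounded distance of the axes $j=0$ and $l=0$. There, by \eqref{band}, they decrease faster than any exponential. Hence $\mathcal Lk_1$ is holomorphic for $z,z'\neq0$.

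Fix $z$ with $|z|\notin p^{\Z/2}$ and introduce
\begin{align*}
R_+\kappa&=d(z)d(p\zeta z)\bigl[G(z)\kappa(pz,\tau)-G(1/(p\zeta z))\kappa(z,\tau)\bigr],\\
R_0\kappa&=d(z)d(\zeta z)\bigl[B(z)-B(\zeta z)\bigr]\kappa(z,\tau),\\
R_-\kappa&=d(z)d(\zeta z/p)\bigl[G(1/z)\kappa(z/p,\tau)-G(\zeta z/p)\kappa(z,\tau)\bigr].
\end{align*}
These are distributions in $\tau$ with bounded Fourier coefficients $r_l^+$, $r_l^0$, $r_l^-$. The shifts $z\to pz$ and $z'\to z'/p$ both divide $\zeta$ by $p$, and the opposite shifts multiply it by $p$. So the coefficient of $\zeta^l$ in $\mathcal Lk_1$ is
\[
p^{-l}r_l^++r_l^0+p^lr_l^- .
\]
This sequence is bounded. Hence $r_l^+=O(p^l)$ and $r_{-l}^-=O(p^l)$ as $l\to+\infty$.

It follows that each of $R_\pm\kappa$ is the boundary value of a function holomorphic in a strip on one side of the real $\tau$-axis. The same is true of $R_\pm(\kappa-\Gamma_0)$, because $R_\pm\Gamma_0$ is entire in $\tau$. But $R_\pm(\kappa-\Gamma_0)$ vanishes on $I$. A holomorphic function whose distributional boundary value vanishes on an interval is zero \cite[Section 3.1]{Ho}. So $\sigma=\kappa-\Gamma_0$ satisfies $R_\pm\sigma=0$ on the whole real $\tau$-axis.

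Write the first of these equations at $z$ and the second at $pz$:
\begin{align*}
G(z)\,\sigma(pz,\tau)&=G(1/(p\zeta z))\,\sigma(z,\tau),\\
G(1/(pz))\,\sigma(z,\tau)&=G(\zeta z)\,\sigma(pz,\tau).
\end{align*}
Elimination of $\sigma(pz,\tau)$ gives
\begin{equation}\label{Vs}
\bigl(V(z)-V(\zeta z)\bigr)\sigma(z,\tau)=0,\qquad V(z)=A(z)A(1/(pz)).
\end{equation}
With $s_j=p^{-1/2}t_j$ and $\xi=p^{1/2}z+p^{-1/2}z^{-1}$ we have
\begin{equation}\label{V}
V=\frac{p\prod_{j=1}^4(1+s_j^2-s_j\xi)}{(4-\xi^2)\bigl((p^{1/2}+p^{-1/2})^2-\xi^2\bigr)} .
\end{equation}
The denominator cancels completely only for the Chebyshev parameters. In our case $V$ thus has a pole $z\ne0$, and all its poles are real. So $V(\zeta z)\equiv V(z)$ is possible only for $\zeta=\pm1$. By \eqref{Vs} and analyticity in $z$, the distribution $\sigma$ is supported in $\tau\in\pi\Z$.

We conclude that $k=\Gamma(\theta,\theta')-\Gamma(\theta,-\theta')$ away from the lines $\theta'\pm\theta\in\pi\Z$. This entire function vanishes on a nonempty open subset of $\R^2$, so $k$ is supported on those lines.

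Consequently $K$ commutes with multiplication by the indicator of any interval $(-r,r)$, and hence by any bounded even function. Splitting $f$ into its even and odd parts, we get
\begin{equation}\label{KTh}
Kf=\Theta_+f+\Theta_-Jf,\qquad \Theta_\pm=\tfrac12\bigl(K1\pm x^{-1}Kx\bigr).
\end{equation}
Since $K$ is bounded, the entire function $Kx$ vanishes at the origin. So $\Theta_\pm$ are entire.

For generic $z$, the six values $f[\pm pz]$, $f[\pm z]$, $f[\pm z/p]$ of a polynomial $f$ can be prescribed at will. Thus \eqref{inter}, \eqref{Z}, and \eqref{Zs} imply
\begin{gather}
pz^2\,\Theta_+[pz]=\Theta_+[z],\label{T+}\\
pz^2A(z)\,\Theta_-[pz]=-A(-z)\,\Theta_-[z],\qquad \bigl(B(z)-B(-z)\bigr)\Theta_-[z]=0.\label{T-}
\end{gather}
We denote by $\mathcal T$ the space of entire functions of $x$ satisfying \eqref{T+}. These are theta functions of order two, namely the constant multiples of
\begin{equation}\label{Tha}
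\Theta_\alpha[z]=(\alpha z,\ \alpha/z,\ pz/\alpha,\ p/(\alpha z);p)_\infty,\qquad p^{1/2}\le|\alpha|\le1 .
\end{equation}

Suppose that $\Theta_-\ne0$. Then $B$ is even. Multiplying the first equation \eqref{T-} by the same equation at $1/(pz)$, we see that $V$ is even too. By \eqref{V}, the numbers $s_j$ split into two pairs, each of the type $(s,-s)$ or $(s,-1/s)$. Comparison of the residues of $B$ at $z=\pm p^{-1/2}$ gives
\[
\prod_j(1-s_j)=-\prod_j(1+s_j).
\]
If the two pairs have the same type, these two products are also equal, so they vanish. One of the pairs is then $\{1,-1\}$, which has both types. In every case there is a pair of each type, and this is condition \eqref{refl}.

Finally, consider the parameters \eqref{exp}. Put
\begin{equation}\label{Th0}
\Theta_*[z]=(pz^2,pz^{-2};p^2)_\infty,\qquad \eta=\tfrac12(p^{1/2}+p^{-1/2}).
\end{equation}
Since $A$ is even, \eqref{T-} reads $pz^2\Theta_-[pz]=-\Theta_-[z]$. At $z=\pm p^{-1/2}$ this gives $\Theta_-(\pm\eta)=0$. So $\Theta_-$ vanishes at all the zeros $z\in\pm p^{1/2+\Z}$ of $\Theta_*$, and these zeros are simple. The quotient $\Theta_-/\Theta_*$ is holomorphic for $z\neq0$ and invariant under $z\to pz$, hence constant. In the same way,
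\begin{equation}\label{van}
\Theta\in\mathcal T\ \text{ and }\ \Theta(\eta)=\Theta(-\eta)=0\quad\Longrightarrow\quad\Theta=0,
\end{equation}
because $\Theta/\Theta_*$ is then holomorphic and changes sign under $z\to pz$.

We collect the conclusions.

\begin{theorem}\label{TU}
Let the parameters not be Chebyshev, and let $\nu$ be a complex measure satisfying \eqref{adm}. If $K$ vanishes on a product of two sets of positive measure, then $K=\Theta_++\Theta_-J$, where $\Theta_+\in\mathcal T$ and $\Theta_-$ is entire. Unless the parameters are reflective, $\Theta_-=0$. For the parameters \eqref{exp}, $\Theta_-$ is a constant multiple of $\Theta_*$.
\end{theorem}

\section{Determination of the Measures}

We treat two cases at the same time:

(R) the parameters are not Chebyshev and $\nu$ is carried by $\R$;

(I) the parameters are \eqref{exp} and $\nu$ is carried by $i\R$.

\noindent Let $(\mu,\nu)$ be a Parseval pair with $\mu$ nonsingular. By Lemma \ref{L2}, $\mu=\varphi\,m+\mu_s$ with $\mu_s$ singular. Choose a Borel set $S\subset(-1,1)$ such that $\varphi>0$ on $S$, $\varphi=0$ almost everywhere off $S$, and $\mu_s(S)=0$.

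By Lemma \ref{L1}, $\nu$ satisfies \eqref{adm}. In case (R) the kernel $u(x;y)$ is real, and we put $\mathcal K=K$. In case (I) we have $\overline{u(x;y)}=u(-x;y)$ and $m$ is even, and we put $\mathcal K=JK$. In both cases \eqref{K3} becomes
\begin{equation}\label{herm}
\int F_mf\;\overline{F_mg}\;d\nu=\int(\mathcal Kf)\,\bar g\,dm ,
\end{equation}
so $\mathcal K$ is a nonnegative operator.

Let $f$ and $g$ be bounded and carried by a part of $S$ on which $\varphi$ is bounded below. Then $F_mf=F_\mu(f/\varphi)$, and by \eqref{Par} the expression \eqref{herm} equals $\int f\bar g\,\varphi^{-1}dm$. It vanishes if $f$ and $g$ are carried by disjoint sets. So Theorem \ref{TU} applies, and
\begin{equation}\label{KX}
\mathcal K=\Theta+\Xi J
\end{equation}
with entire functions $\Theta$ and $\Xi$. In case (R), $\Theta\in\mathcal T$, and $\Xi=0$ unless the parameters are reflective. In case (I), $\Theta=C\Theta_*$ and $\Xi\in\mathcal T$. Testing on functions carried by one half of the interval, we find that $\Theta\ge0$ on $[-1,1]$ and that, almost everywhere,
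\begin{equation}\label{dens}
\varphi=1/\Theta\ \text{ on }S,\qquad \Xi=0\ \text{ on }S\cap(-S).
\end{equation}

We turn to the singular part. Let $f$ be bounded, have compact support, and vanish on $S$. Put $\lambda=f\mu$. By \eqref{Pbound} and \eqref{K1} we may integrate the series \eqref{u} term by term, and for every polynomial $g$ we obtain
\begin{equation}\label{sing}
\int F_\mu f\;\overline{F_mg}\;d\nu=\int\overline{\mathcal Kg}\,d\lambda=\int\bar g\,d\lambda',\qquad
\lambda'=\Theta\lambda+J(\bar\Xi\lambda).
\end{equation}
The left side is at most $C\|g\|_m$ in modulus. By the theorems of Riesz and Weierstrass, the compactly supported measure $\lambda'$ is absolutely continuous with respect to $m$. But it is singular, so $\lambda'=0$.

This has two consequences. If $\Xi=0$, then $\mu_s$ is carried by the zeros of $\Theta$. In any case, $F_\mu L^2(\mu_s)$ is orthogonal to $F_mL^2(m)$.

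Now assume that $(\mu,\nu)$ is a Plancherel pair. Then, for $f\in L^2(m)$,
\begin{equation}\label{star}
\mathcal Kf=0\ \text{ on }S\quad\Longrightarrow\quad\mathcal Kf=0\ \text{ on }(-1,1).
\end{equation}
Indeed, $F_mf$ is then orthogonal both to $F_\mu L^2(S,\mu)$ and to $F_\mu L^2(\mu_s)$, so it is zero.

If $\Xi=0$, we apply \eqref{star} to the indicator of $(-1,1)\setminus S$ and see that $S$ has full measure.

If $\Xi\ne0$, then $S\cap(-S)$ is a null set by \eqref{dens}. Applying \eqref{star} to the indicator of $(0,1)\setminus(S\cup(-S))$, we see that $S\cup(-S)$ has full measure. We may also take $f(x)=-\Xi(x)$ and $f(-x)=\Theta(x)$ for $x\in S$. Evaluating $\mathcal Kf$ on $-S$, we get the identity
\begin{equation}\label{det}
\Theta(x)\Theta(-x)=\Xi(x)\Xi(-x)
\end{equation}
on $S$, and therefore everywhere.

It remains to discuss the measure $\nu$ when $\Xi=0$. In that case $K1=\Theta$, that is,
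\begin{equation}\label{mp}
\int u_n(y)\,d\nu=\int\Theta P_n\,dm,\qquad n=0,1,2,\dots .
\end{equation}
This is a Hamburger moment problem, in the real variable $y$ in case (R) and $y/i$ in case (I).

\begin{lemma}\label{LM}
Let $\Theta\ne0$ be nonnegative on $[-1,1]$, with $\Theta\in\mathcal T$ in case \textup{(R)} and $\Theta=C\Theta_*$ in case \textup{(I)}. Then $\mu_0=m/\Theta$ is a finite measure, and the problem \eqref{mp} is solvable and indeterminate. For each solution $\nu$, the operator $F_{\mu_0}$ maps $L^2(\mu_0)$ isometrically onto the closure of the polynomials in $L^2(\nu)$.
\end{lemma}

\begin{proof}
By \eqref{Tha} and \eqref{Th0}, the only possible zero of $\Theta$ on $[-1,1]$ is a simple one at an endpoint. So $\mu_0$ is finite.

Put $K=\Theta$ in case (R) and $K=\Theta J$ in case (I). Then \eqref{T+}--\eqref{T-} hold, so $ZK=KZ^*$. The map $F_m:P_n\mapsto u_n$ is a bijection between polynomials in $x$ and polynomials in $y$, and it turns $Z^*$ into multiplication by $y$. Since
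\[
\int(KZ^*f)\,g\,dm=\int(Kf)\,Z^*g\,dm,
\]
we have $\int(Kf)g\,dm=\ell(F_mf\cdot F_mg)$, where $\ell$ is the linear functional with $\ell(u_n)=\int\Theta P_n\,dm$. On the real or the imaginary axis, respectively, this gives
\[
\ell\bigl(|F_mf|^2\bigr)=\int\Theta|f|^2dm=\int|\Theta f|^2d\mu_0 .
\]
Thus $\ell$ is positive definite, and solutions exist by Hamburger's theorem.

Further, $F_mf=F_{\mu_0}(\Theta f)$, and the functions $\Theta f$ are dense in $L^2(\mu_0)$. For each complex $y$ the functional $h\mapsto F_{\mu_0}h(y)$ is bounded on $L^2(\mu_0)$. This proves the last assertion. It also shows that all point evaluations of polynomials are bounded in $L^2(\nu)$, which is the criterion for indeterminacy \cite{Ak}.
\end{proof}

Recall that a solution of an indeterminate Hamburger problem is called \emph{N-extremal} if the polynomials are dense in its $L^2$-space. The N-extremal solutions are discrete, and each real number lies in the support of exactly one of them \cite[Chapters 2--3]{Ak}. By Lemma \ref{LM}, a solution $\nu$ forms a Plancherel pair with $\mu_0$ precisely when it is N-extremal.

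\section{Orthogonal Systems of Askey--Wilson Functions}

A multiple of \eqref{Tha} that is real on $[-1,1]$ has a zero set invariant under conjugation. So $\alpha$ is real, or $|\alpha|=p^{1/2}$, or $|\alpha|=1$. For nonreal $\alpha$ with $|\alpha|=1$ the function changes sign on $(-1,1)$. Hence the nonzero elements of $\mathcal T$ that are nonnegative on $[-1,1]$ are
\begin{equation}\label{pos}
\Theta=C\Theta_\alpha,\quad C>0,\qquad\text{with }\ \pm\alpha\in[p^{1/2},1]\ \text{ or }\ |\alpha|=p^{1/2}.
\end{equation}
The measure $m/\Theta$ is then a multiple of Suslov's weight \cite{Su1},
\begin{equation}\label{Sus}
\frac{(z^2,z^{-2};p)_\infty\;d\theta}{(\alpha z,\alpha/z,pz/\alpha,p/(\alpha z);p)_\infty\prod_{j=1}^4(t_jz,t_j/z;p)_\infty}.
\end{equation}
Case (R) of the preceding section now gives the following results.

\begin{theorem}\label{TA}
Let the parameters $t_j\in(-1,1)$ be neither Chebyshev nor reflective. Let $\mu$ be a finite nonsingular measure on $(-1,1)$ and let $\Lambda\subset\R$. The Askey--Wilson functions $u(x;y)$, $y\in\Lambda$, form an orthogonal basis in $L^2(\mu)$ if and only if $\mu=m/\Theta$ with $\Theta$ as in \eqref{pos}, and $\Lambda$ is the support of an N-extremal solution of \eqref{mp}.
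\end{theorem}

\begin{theorem}\label{TB}
For the same parameters, let $\mu$ and $\nu$ be measures on $\R$, with $\mu$ nonsingular and finite on compact sets. They form a Plancherel pair if and only if, for some $\Theta$ as in \eqref{pos},

\textup{(i)} $\mu=m/\Theta+\sum_j\mu_j\delta_{x_j}$, where $\mu_j>0$ and $\{x_j\}$ is a set, possibly empty, of real zeros of $\Theta$;

\textup{(ii)} $\nu$ is a solution of the indeterminate moment problem \eqref{mp};

\textup{(iii)} the functions $\mu_j^{1/2}u(x_j;\cdot)$ form an orthonormal basis in the orthogonal complement of the polynomials in $L^2(\nu)$.
\end{theorem}

\begin{theorem}\label{TC}
Let the parameters be reflective but not Chebyshev. A Plancherel pair on $\R$ with nonsingular $\mu$ either satisfies \textup{(i)--(iii)}, or else the absolutely continuous part of $\mu$ is the restriction of $m/\Theta$, with $\Theta$ as in \eqref{pos}, to a set $S$ such that $S$ and $-S$ tile $(-1,1)$ up to null sets.
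\end{theorem}

\begin{proof}[Proof of Theorems \ref{TA}--\ref{TC}]
Take a Plancherel pair. If $\Xi=0$, we have seen that $S$ has full measure, that $\varphi=1/\Theta$, that $\mu_s$ is carried by the zeros of $\Theta$, and that \eqref{mp} holds. These are conditions (i) and (ii). Given (i) and (ii), Lemma \ref{LM} shows that $F_\mu$ is unitary exactly when (iii) holds. The case $\Xi\ne0$ occurs only for reflective parameters and leads to the tiling. This proves Theorems \ref{TB} and \ref{TC}. Theorem \ref{TA} follows by \eqref{disc}, because $\Theta$ has no zeros in $(-1,1)$.
\end{proof}

\begin{remark}
For $p^{1/2}<\alpha<1$, Suslov \cite[(4.20)]{Su1} evaluated the inner product of two functions $u$ for the weight \eqref{Sus} in terms of their Casorati determinant at $z=\alpha$ and $z=\alpha/p$. The sets $\Lambda$ are then given by a linear boundary condition at these two points. The Askey--Wilson polynomials arise from \eqref{gauge} when $p<|t_4|<1$ and $\Theta=\Theta_{t_4}$. The transform of Koelink and Stokman \cite{KS} is, in our range of parameters, an instance of Theorem \ref{TB} with infinitely many masses. We have not made condition (iii) on the masses more explicit.
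\end{remark}

\section{Orthogonal Systems of $q$-Exponential Functions}

We come back to the question raised in the Introduction. For the parameters \eqref{exp}, the measure $m/\Theta_*$ is a multiple of $\rho$. Let $(\mu,\nu)$ be a Plancherel pair of type (I), with $\mu$ nonsingular.

The tiling alternative cannot occur. Indeed, suppose that $\Xi\ne0$. Since $\mathcal K$ is self-adjoint, $\Xi(-x)=\overline{\Xi(x)}$ on $(-1,1)$ and hence on $\R$. By \eqref{det}, $|\Xi|^2=C^2\Theta_*^2$ on $\R$. So $\Xi(\pm\eta)=0$, which contradicts \eqref{van}. Thus $\Xi=0$, and $\mu$ is the sum of $m/\Theta$ and of masses at zeros of $\Theta=C\Theta_*$.

There are no masses either. The zeros of $\Theta_*$ lie outside $[-1,1]$, so a mass would give $\|u_n\|_\nu\to0$ by Lemma \ref{L1}(b). But \eqref{herm} shows that
\[
\|u_n\|^2_\nu=\int\Theta P_n^2\,dm\ge\min_{[-1,1]}\Theta>0 .
\]
Hence $\mu$ is a multiple of $\rho$, and $\nu$ is N-extremal. Conversely, by Lemma \ref{LM}, each real $\omega$ belongs to the set of frequencies of an orthogonal basis in $L^2(\rho)$.

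To identify these sets, add the formulas (3.29) and (3.30) of \cite{BS}. For real $\omega\ne\omega'$ this gives
\[
\int\E(x;i\omega)\,\overline{\E(x;i\omega')}\,d\rho
=\frac{C}{\omega-\omega'}\operatorname{Im}\Bigl(\E(\eta;i\omega)\,\overline{\E(\eta;i\omega')}\Bigr),\qquad C>0 .
\]
The generating function \cite[(9.2)]{BS} shows that $H_n(\eta|q)/(q;q)_n=p^{-n/2}/(p;p)_n$. By \eqref{uE} and Euler's sum, $u(\eta;i\omega)=(-i\omega;p)_\infty$. This number is not zero, and its argument is $\phi(\omega)$. Two distinct $q$-exponentials are therefore orthogonal if and only if $\phi(\omega)-\phi(\omega')\in\pi\Z$. A basis is a maximal orthogonal system, so its set of frequencies is one of the sets \eqref{Lam}. We have arrived at the solution of the problem.

\begin{theorem}\label{TE}
Let $0<q<1$. Let $\mu$ and $\nu$ be positive Borel measures on $\R$, with $\mu$ nonsingular and finite on compact sets. The transformation
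\[
f\longmapsto\int f(x)\,\E(x;i\omega)\,d\mu(x)
\]
defines a unitary operator from $L^2(\mu)$ onto $L^2(\nu)$ if and only if
\[
\mu=C\rho,\qquad \nu=\sum_{\omega\in\Lambda_\gamma}\|\E(\cdot;i\omega)\|_\mu^{-2}\,\delta_\omega
\]
for some $C>0$ and $\gamma\in\R$. In particular, the functions $\E(x;i\omega)$, $\omega\in\Lambda\subset\R$, form an orthogonal basis in $L^2(\mu)$ if and only if $\mu=C\rho$ and $\Lambda=\Lambda_\gamma$.
\end{theorem}

Theorem \ref{TU} also shows that no multiplier of basic Fourier series acts locally, as a translation does.

\begin{theorem}
Let $(b_\omega)_{\omega\in\Lambda_\gamma}$ be bounded and not constant. Then the operator on $L^2(\rho)$ that multiplies $\E(x;i\omega)$ by $b_\omega$ does not vanish on any product of two subsets of $(-1,1)$ of positive measure.
\end{theorem}

\begin{proof}
Take $\mu=m/\Theta_*$ and multiply the masses in \eqref{disc} by $b_\omega$. The resulting measure satisfies \eqref{adm}, and our operator is $f\mapsto K(Jf/\Theta_*)$. If it vanishes on a rectangle, then $K=\Theta_++C\Theta_*J$ by Theorem \ref{TU}. Therefore
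\[
(b_\omega-C)\,\Theta_*(x)\,u(x;i\omega)=\Theta_+(x)\,u(-x;i\omega).
\]
At $x=\pm\eta$ we get $\Theta_+(\pm\eta)=0$. By \eqref{van}, $\Theta_+=0$, and so $b_\omega=C$ for all $\omega$.
\end{proof}

\section{Examples}

Neither kind of exceptional parameters can be admitted in Theorem \ref{TA}. By \eqref{gauge}, the products of $(t_4z,t_4/z;p)_\infty$ with the Askey--Wilson polynomials with parameters $t_1,t_2,t_3,p/t_4$ are multiples of functions $u(x;y)$ with real $y$.

Under condition \eqref{refl} these polynomials have the parameters $\pm t_1,\pm t_3$, so their weight is even. Those of even degree form an orthogonal basis on every measurable set $S$ such that $S$ and $-S$ tile $(-1,1)$. Hence every tile allowed by Theorem \ref{TC} occurs. For reflective parameters that are not Chebyshev, the proper subsets carrying a weight with an orthogonal basis of this kind are exactly the tiles, in the spirit of Fuglede's conjecture.

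For the Chebyshev parameters take $t_4=p^{1/2}$. The polynomials are then $\sin n\theta/\sin\theta$. Those with $n$ divisible by a fixed $N$ give an orthogonal basis on $0<\theta<\pi/N$. In this case our problem contains the classical one for the system of sines.

\section{Singular Measures}

The word ``nonsingular'' cannot be removed from Theorem \ref{TE}. As for ordinary exponentials \cite{JP}, singular examples exist, and they are abundant.

\begin{theorem}
The singular probability measures on $[-1,1]$ that have an infinite orthogonal basis of functions $\E(x;i\omega)$, $\omega\in\R$, are weakly dense in the set of all probability measures on $[-1,1]$.
\end{theorem}

\begin{proof}
The function $e_N=\widetilde u_N(\cdot;i)$ is a multiple of $\E(x;ip^{-N})$. By \eqref{as1}, for $-1<x<1$,
\[
e_N(x)=\ell_x(z^N)+o(1),\qquad \ell_x(\zeta)=c(z)\psi(iz)\,\zeta+\overline{c(z)}\,\psi(i/z)\,\bar\zeta .
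\]
The product formula shows that $\psi(e^{i\chi})$ is positive and increases strictly with $\cos\chi$. So $|\psi(iz)|\ne|\psi(i/z)|$, and $\ell_x$ is an invertible real-linear map of $\C$.

Call a list of functions $v_1,\dots,v_r$ on a set \emph{flexible} if $0$ is an interior point of the convex hull of the values of the vector $(v_j\bar v_k)_{j<k}$. Lists with $r\le1$ are counted as flexible.

\emph{Inductive step.} Let $\mu\neq0$ have finite support in $(-1,1)$. Let $v_1,\dots,v_r$ be some of the $e_N$, flexible on $(-1,1)$, and nonzero and orthogonal in $L^2(\mu)$. Let $f\in C[-1,1]$. We claim that one can lengthen the list and replace $\mu$ by a measure $\mu'$, as close to $\mu$ as we like in the weak topology, so that all these properties persist and $f$ is as close as we like in $L^2(\mu')$ to the span of the new list.

We may assume that $f$ is orthogonal to the $v_j$. We first solve a model problem on $\Omega=(-1,1)\times\T^n$, where the new functions are $v_{r+j}(x,\zeta)=\ell_x(\zeta_j)$, $1\le j\le n$.

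If $f=0$ in $L^2(\mu)$, take $n=1$ and divide each mass of $\mu$ equally between $\zeta_1=\pm1$. Otherwise take a large even $n$, and at each atom write $\ell_x^{-1}f(x)=R_xe^{i\chi}$ with $R_x\ge0$. For $0\le\lambda\le n/\max R_x$ define $\beta\in[0,\pi/2]$ by $n\cos\beta=\lambda R_x$. Divide the mass at $x$ equally among the points $\zeta$ with half of their coordinates equal to $e^{i(\chi+\beta)}$ and half equal to $e^{i(\chi-\beta)}$.

On the support of the resulting measure $\hat\mu$ we have $\sum_jv_{r+j}=\lambda f$. For fixed $x$ each new function has the mean value $\lambda f(x)/n$, so it is orthogonal to the old ones. By symmetry, the inner product of any two distinct new functions is
\[
\frac{\lambda^2\|f\|^2-\sum_j\|v_{r+j}\|^2}{n(n-1)} .
\]
This is negative at $\lambda=0$. It is positive at the largest $\lambda$ if $n$ is large, because the sum is $O(n)$. We choose $\lambda>0$ to make it zero. In either case the long list is orthogonal in $L^2(\hat\mu)$ and has $f$ in its span.

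The long list is flexible on $\Omega$. For suppose that $\operatorname{Re}\sum_{j<k}c_{jk}v_j\bar v_k\ge0$ on $\Omega$. Averaging over $\T^n$ and using the flexibility of the old list, we get $c_{jk}=0$ for $k\le r$. The expression then has mean zero, so it vanishes identically. The changes of sign $\zeta_j\to-\zeta_j$ separate its terms. Since $\ell_x$ is invertible and $v_1,\dots,v_r$ are linearly independent, all $c_{jk}$ vanish. We may therefore choose a finite set $Y\subset\Omega$ on which the list is already flexible.

Now move the $x$-coordinates of the points of $Y\cup\operatorname{supp}\hat\mu$ slightly, so that their angles $\theta$, together with $\pi$, become linearly independent over the rationals. By Kronecker's theorem there are arbitrarily large distinct $N_1,\dots,N_n$ such that $z^{N_j}$ is close to $\zeta_j$ at each of these points. Take $e_{N_1},\dots,e_{N_n}$ as the new functions, and place the masses of $\hat\mu$ at the moved $x$-coordinates.

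All values at the moved points are as close as we like to those in the model. So the off-diagonal inner products are small, while the convex hull coming from $Y$ still contains a fixed ball around $0$. We can therefore cancel these inner products exactly by adding small masses at the points coming from $Y$. This proves the claim.

\emph{Passage to the limit.} Start from any finitely supported probability measure $\mu_0$ on $(-1,1)$ and the empty list. Apply the step repeatedly, with $f$ running infinitely often through each element of a countable dense subset of $C[-1,1]$ and with errors tending to zero. The positivity of the norms and the approximations already achieved are weakly open conditions. We can thus make the successive changes so small that the measures converge to a limit which satisfies all these conditions and is as close to $\mu_0$ as we like.

The infinite list is an orthogonal basis for the limit. If the limit is close enough to $\mu_0$, it is not a multiple of $\rho$, and so it is singular by Theorem \ref{TE}. It remains to normalize it.
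\end{proof}

\section{Appendix: Two Lemmas on Distributions}

The first lemma passes from measurable rectangles to open ones. Its elimination step is modeled on the usual treatment of functional equations of Levi-Civita type.

\begin{lemma}\label{LA}
Let $k$ be the kernel of a bounded bilinear form on $L^2(\T)$, and let it have the form \eqref{fin}. If it vanishes on $S\times S'$, where $S$ and $S'$ have positive measure, then it vanishes on a product of two open arcs.
\end{lemma}

\begin{proof}
The product of $k$ with a smooth function is again the kernel of a bounded form, and it vanishes on the same rectangles. One sees this by expanding the function in its absolutely convergent Fourier series.

Put $k_{r,s}(\theta,\theta')=k(\theta+r+s,\theta'+r-s)$ and take real parameters $r_a,s_b$, $1\le a,b\le9$. Modulo analytic functions, the $81$ kernels $k_{r_a,s_b}$ are linear combinations of the $72$ distributions
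\[
W_i(\theta+\theta'+2r_a)\quad(i\le4),\qquad W_i(\theta-\theta'+2s_b)\quad(i\ge5).
\]
The coefficients are real-analytic functions of all twenty variables, and such functions form an integral domain. Hence there are analytic $c_{ab}$, not all zero, such that
\[
\Phi=\sum_{a,b}c_{ab}\,k_{r_a,s_b}
\]
is real-analytic in all the variables. For small parameters, $\Phi$ vanishes almost everywhere on the product of the sets $\bigcap(S-r_a-s_b)$ and $\bigcap(S'-r_a+s_b)$, which have positive measure. So $\Phi\equiv0$.

Renumber so that $c_{11}\not\equiv0$. Fix values of $r_1,s_1$ for which $c_{11}$ does not vanish identically, and translate the variables so that $r_1=s_1=0$. Then
\begin{equation}\label{elim}
c_{11}\,k=-\sum_{(a,b)\ne(1,1)}c_{ab}\,k_{r_a,s_b}
\end{equation}
for all values of the vector $\xi$ of the other sixteen parameters.

Choose density points $\theta_0$ of $S$ and $\theta_0'$ of $S'$ such that $c_{11}(\theta_0,\theta_0',\cdot)\not\equiv0$. Choose a small $h>0$ such that the part of $[\theta_0-3h,\theta_0+3h]$ outside $S$ has measure less than $h/500$, and likewise for $S'$. Let $\xi$ be uniformly distributed in $[-h,h]^{16}$. There are open arcs $I\ni\theta_0$ and $I'\ni\theta_0'$, of length less than $h$, such that with probability greater than $9/10$ the function $c_{11}$ has no zero on the closure of $I\times I'$. For such $\xi$ put
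\[
E_\xi=I\cap\bigcap_{(a,b)\ne(1,1)}(S-r_a-s_b),\qquad E'_\xi=I'\cap\bigcap_{(a,b)\ne(1,1)}(S'-r_a+s_b).
\]
For the remaining $\xi$ let both sets be empty. By \eqref{elim}, $k$ vanishes on $E_\xi\times E_\xi'$.

For $(a,b)\ne(1,1)$ the random variables $r_a\pm s_b$ take values in $[-2h,2h]$ and have density at most $1/(2h)$. So each point of $I$ lies in $E_\xi$ with probability greater than $9/10-80/1000>4/5$. The same holds for $I'$ and $E'_\xi$.

Take independent samples $\xi_1,\xi_2,\dots$. Let $I_N$ be the set of points lying in more than half of the sets $E_{\xi_1},\dots,E_{\xi_N}$, and define $I_N'$ similarly. Any two majorities intersect. So $I_N\times I_N'$ is a finite disjoint union of rectangles, each contained in some $E_{\xi_j}\times E'_{\xi_j}$, and $k$ vanishes on it. By the law of large numbers and Fubini's theorem, for almost every sequence of samples the indicators of $I_N$ and $I'_N$ tend almost everywhere to those of $I$ and $I'$. Since the form is bounded, $k$ vanishes on $I\times I'$.
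\end{proof}

The second lemma is a version for distributions of Bernstein's theorem on separately analytic functions.

\begin{lemma}\label{LB}
Let $k_1$ and $k_2$ be distributions on $\T^2$ whose Fourier coefficients are $O(\varepsilon^{|j+l|})$ and $O(\varepsilon^{|j-l|})$, respectively, for every $\varepsilon>0$. If $k_1+k_2=0$ on a nonempty open set, then $k_1$ coincides on a nonempty open set with an entire function of $(\theta,\theta')$.
\end{lemma}

\begin{proof}
Let $v$ and $w$ be affine functions of $\theta+\theta'$ and of $\theta-\theta'$, chosen so that the closed square $|v|,|w|\le1$ is a small subset of the given open set. For every $\varepsilon>0$, the Fourier coefficients of $\partial_v^nk_1$ and of $\partial_w^nk_2$ are bounded by $C_\varepsilon\varepsilon^nn!$. On a $C^3$-function supported in the square, these distributions therefore take values bounded by $C_\varepsilon\varepsilon^nn!$ times its $C^3$-norm.

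Consider the weighted Jacobi polynomials
\[
\chi_n(v)=(1-v^2)^4P_n^{(4,4)}(v)=\frac{(-1)^n}{2^nn!}\,\frac{d^n}{dv^n}(1-v^2)^{n+4},
\]
extended by zero to $|v|>1$. Put
\[
c_{nn'}=\langle k_1,\chi_n(v)\chi_{n'}(w)\rangle=-\langle k_2,\chi_n(v)\chi_{n'}(w)\rangle .
\]
If $n\ge n'$, integrate the first expression by parts $n$ times in $v$. Otherwise integrate the second one $n'$ times in $w$. The $C^3$-norms that remain grow polynomially, so $c_{nn'}=O(\varepsilon^{\max(n,n')})$ for every $\varepsilon>0$.

Hence the double Jacobi series of $k_1$ converges to an entire function $\Gamma$, and $k_1-\Gamma$ annihilates all the products $\chi_n\chi_{n'}$. Linear combinations of these products approximate, in the $C^3$-norm, every test function supported in the open square. So $k_1=\Gamma$ there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} L. D. Abreu, \emph{The reproducing kernel structure arising from a combination of continuous and discrete orthogonal polynomials into Fourier systems}, arXiv:math/0601190.

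\bibitem{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 319.

\bibitem{BS} J. Bustoz and S. K. Suslov, \emph{Basic analog of Fourier series on a $q$-quadratic grid}, Methods Appl. Anal. \textbf{5} (1998), 1--38. Formula numbers refer to the 1997 preprint.

\bibitem{DL} D. E. Dutkay and C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. \textbf{252} (2014), 684--707.

\bibitem{Fu} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

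\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Is} M. E. H. Ismail, \emph{Orthogonality and completeness of $q$-Fourier type systems}, Z. Anal. Anwend. \textbf{20} (2001), 761--775.

\bibitem{IMS} M. E. H. Ismail, D. R. Masson, and S. K. Suslov, \emph{The $q$-Bessel function on a $q$-quadratic grid}, CRM Proc. Lecture Notes \textbf{22}, Amer. Math. Soc., 1999, 183--200.

\bibitem{IW} M. E. H. Ismail and J. A. Wilson, \emph{Asymptotic and generating relations for the $q$-Jacobi and ${}_4\varphi_3$ polynomials}, J. Approx. Theory \textbf{36} (1982), 43--54.

\bibitem{IZ} M. E. H. Ismail and R. Zhang, \emph{Diagonalization of certain integral operators}, Adv. Math. \textbf{109} (1994), 1--33.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. \textbf{75} (1998), 185--228.

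\bibitem{KS} E. Koelink and J. V. Stokman, \emph{The Askey--Wilson function transform}, Int. Math. Res. Not. (2001), no. 22, 1203--1227.

\bibitem{LM} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. \textbf{228} (2022), 385--420.

\bibitem{St} J. V. Stokman, \emph{An expansion formula for the Askey--Wilson function}, J. Approx. Theory \textbf{114} (2002), 308--342.

\bibitem{Su1} S. K. Suslov, \emph{Some orthogonal very-well-poised ${}_8\varphi_7$-functions that generalize Askey--Wilson polynomials}, Ramanujan J. \textbf{5} (2001), 183--218. Formula numbers refer to arXiv:math/9707213.

\bibitem{Su2} S. K. Suslov, \emph{An Introduction to Basic Fourier Series}, Developments in Mathematics \textbf{9}, Kluwer, Dordrecht, 2003.

\bibitem{Ta} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. \textbf{11} (2004), 251--258.

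\bibitem{Zh} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\bibitem{Zhe} A. S. Zhedanov, \emph{``Hidden symmetry'' of Askey--Wilson polynomials}, Theoret. and Math. Phys. \textbf{89} (1991), 1146--1157.

\end{thebibliography}
\end{document}
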